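\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3.2cm,vmargin=3.5cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,times,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand\B{\mathbb{B}}
\newcommand\C{\mathbb{C}}
\newcommand\D{\mathbb{D}}
\newcommand\R{\mathbb{R}}
\newcommand\CP{\mathbb{CP}}
\newcommand\Cscr{\mathscr{C}}
\newcommand\Escr{\mathscr{E}}
\newcommand\dist{\mathrm{dist}}
\newcommand\diam{\mathrm{diam}}
\newcommand\Id{\mathrm{Id}}

\begin{document}

\begin{center}
{\bf\LARGE Complete embedded complex curves in $\C^2$\\[1mm] bounded by Jordan curves}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
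\end{center}

\vspace*{0.6cm}

\begin{quote}
{\small
\noindent{\bf Abstract}\hspace*{0.1cm}
We show that every holomorphic embedding of a compact bordered Riemann surface in $\C^2$ is a uniform limit of topological embeddings which are complete holomorphic embeddings of the interior. The same surface also embeds as a complete closed complex curve in the unit ball, bounded by disjoint Jordan curves in the sphere. This settles a question of Alarc\'on and Forstneri\v c which was open even for the disc.

\vspace*{0.2cm}
\noindent{\bf Keywords}\hspace*{0.1cm} complete complex curve, holomorphic embedding, Jordan curve

\vspace*{0.1cm}
\noindent{\bf MSC (2020):}\hspace*{0.1cm} 32H02; 32E20, 32M17, 53A10
}
\end{quote}

\section{Introduction}\label{sec:intro}

Alarc\'on and Forstneri\v c asked in \cite[Sect.\ 1]{AF2024} whether a complete embedded holomorphic disc in $\C^2$ can be continuous up to the boundary, uniformly close to a given embedded disc, and bounded by a Jordan curve. Our first theorem gives an affirmative answer to all three parts of the question.

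Let $M=\mathring M\cup bM$ be a compact connected Riemann surface with nonempty smooth boundary. We write $\Escr(M)$ for the set of $\Cscr^1$ embeddings $M\hookrightarrow\C^2$ which are holomorphic on $\mathring M$. An immersion $\mathring M\to\C^2$ is {\em complete} if the image of every divergent path in $\mathring M$ has infinite Euclidean length. The open unit disc in $\C$ and the open unit ball in $\C^2$ are denoted by $\D$ and $\B$.

\begin{theorem}\label{th:main}
Given $f\in\Escr(M)$ and $\epsilon>0$, there is a continuous injective map $F\colon M\to\C^2$ such that $|F-f|<\epsilon$ on $M$ and $F\colon\mathring M\hookrightarrow\C^2$ is a complete holomorphic embedding. In particular, $F(bM)$ consists of pairwise disjoint Jordan curves.
\end{theorem}

The boundary curves can also be placed in the sphere.

\begin{theorem}\label{th:ball}
Let $f\in\Escr(M)$ satisfy $f(M)\subset\overline\B$. Given a compact set $K\subset\mathring M$ and $\epsilon>0$, there is a continuous injective map $F\colon M\to\overline\B$ such that $F(bM)\subset b\B$, the restriction $F\colon\mathring M\hookrightarrow\B$ is a complete proper holomorphic embedding, and
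\[
	|F-f|<\epsilon\ \ \text{on}\ K,\qquad |F-f|<2\sqrt{1-|f|^2}+\epsilon\ \ \text{on}\ bM.
\]
In particular, if $f(bM)\subset b\B$ then $|F-f|<\epsilon$ on $M$.
\end{theorem}

The complex structure of $M$ is kept in both theorems. They apply to all smoothly bounded plane domains and to surfaces of every finite topological type. We do not address the open problem of whether $\Escr(M)$ is nonempty for every $M$. Taking $f(\zeta)=(\zeta,0)$ gives the following.

\begin{corollary}\label{cor:disc}
There is a complete properly embedded holomorphic disc in $\B$ whose closure is a closed topological disc bounded by a Jordan curve in $b\B$.
\end{corollary}

Such a disc is a complete embedded minimal surface in $\R^4$ spanning a Jordan curve. Four is the least possible dimension, since a complete embedded minimal disc in $\R^3$ is unbounded by a theorem of Colding and Minicozzi \cite{CM2008}. Examples in $\R^n$ for $n\ge5$ were found in \cite{ADFL2015}.

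The subject goes back to the question of Yang \cite{Yang1977} on the existence of complete bounded complex submanifolds; see the survey \cite{Alarcon2022}. Jones \cite{Jones1979} found a complete bounded immersed disc in $\C^2$, and Alarc\'on and Forstneri\v c \cite{AF2013} extended this to all bordered Riemann surfaces. Alarc\'on, Drinovec Drnov\v sek, Forstneri\v c and L\'opez \cite{ADFL2015} then obtained uniform approximation and Jordan boundaries. Their tool is the Riemann--Hilbert problem, which gives uniform estimates but produces double points in $\C^2$.

Complete bounded {\em embedded} curves in $\C^2$ were constructed by Alarc\'on and L\'opez \cite{AL2016} and by Globevnik \cite{Globevnik2015}. The use of holomorphic automorphisms led to embedded discs \cite{AGL2019} and to curves of arbitrary topology \cite{AG2017}. An automorphism creates no double points, but its effect near the boundary of the curve is uncontrolled. Parts of the curve must then be cut away, which changes the complex structure (cf.\ \cite[Problem 1.5]{AG2017}). The result closest to ours is in \cite{AF2024}. It approximates an embedded disc by complete injectively immersed ones on compact subsets and in the Hausdorff distance of the images, without continuity at the boundary.

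Our starting point is the idea behind Forstneri\v c's embedded disc with dense boundary \cite{Forstneric2019}. An embedded curve can be stretched along a real arc of any length and remain embedded, while the piece added to the parameter domain is so thin that a conformal map absorbs it. This rests on the exposing of points due to Forstneri\v c and Wold \cite{FW2009}. Following the scheme of \cite{AF2013,ADFL2015}, we first stretch at finitely many boundary points to make them intrinsically distant (Sect.\ \ref{sec:stretch}), and then treat the arcs between them.

The second step needs a substitute for the Riemann--Hilbert problem. We stretch the two ends of a boundary arc all the way to infinity. This confines the uncontrolled effect of an automorphism to a thin strip attached along that arc (Lemma \ref{lem:push}). The part of the strip which we keep is mapped into a narrow tube around the arc, where it avoids a labyrinth. A path leaving the tube sideways is long because of the labyrinth, and a path reaching an end of the tube is long because of the first step.

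The enlarged surface is not biholomorphic to $M$ in general. We correct this by moving its boundary on one short arc which the construction has left untouched (Lemma \ref{lem:conformal}). Since the rest of the boundary stays exactly in place, we may cut the curve along the sphere, and this is what gives injectivity on $bM$ in Theorem \ref{th:ball}. The theorems are proved in Sects.\ \ref{sec:proof} and \ref{sec:ball}.

The method depends on the boundary having real dimension one, so it leaves the following question open.

\begin{problem}
Does the unit ball of $\C^n$, $n\ge3$, contain a complete closed complex hypersurface whose closure is homeomorphic to a closed ball?
\end{problem}

\section{Stretching a curve along an arc}\label{sec:stretch}

We regard $M$ as a domain with real analytic boundary in its double $R$, and we fix a Riemannian distance on $R$ and a point $p_0\in\mathring M$. A {\em compact domain} is a compact connected smoothly bounded domain $N\subsetneq R$.

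We use the following form of Mergelyan's theorem (see \cite[Theorem 16]{FFW2020}, combined with Runge's theorem). Let $X$ be the union of $N$ and finitely many disjoint smooth arcs attached transversely to $bN$. Then a $\Cscr^1$ function on $X$ which is holomorphic on $\mathring N$ is a limit in $\Cscr^1(X)$ of meromorphic functions on $R$ without poles on $X$. A close enough approximation of an embedding of $X$ is an embedding of a neighborhood of $X$. In particular, maps which extend holomorphically past $bN$ are dense in $\Escr(N)$.

Given a continuous map $g\colon N\to\C^2$ and compact sets $K,C\subset N$, let $d_g(K,C)$ be the infimum of the lengths of $g\circ c$ over all paths $c$ in $N$ from $K$ to $C$. The next lemma expresses the lower semicontinuity of length; a similar observation is used in \cite{AF2021}.

\begin{lemma}\label{lem:stable}
Let $Z_0,Z_1\subset Z$ be compact sets in $\C^2$ such that every path in $Z$ from $Z_0$ to $Z_1$ is longer than $\lambda$. Then there is $\eta>0$ such that every path in the $\eta$-neighborhood of $Z$ joining the $\eta$-neighborhoods of $Z_0$ and $Z_1$ is longer than $\lambda+\eta$.
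\end{lemma}

\begin{proof}
Otherwise, take a violating path for each $\eta=1/n$ and parametrize it on $[0,1]$ with constant speed. By the Arzel\`a--Ascoli theorem, a subsequence converges to a $\lambda$-Lipschitz path in $Z$ from $Z_0$ to $Z_1$, a contradiction.
\end{proof}

Thus, for injective $g$, the inequality $d_g(K,C)>\lambda$ holds as soon as each competing path has image longer than $\lambda$, and it persists under uniformly small perturbations of $g$.

The following lemma is the stretching procedure of \cite{FW2009,AF2013,Forstneric2019}.

\begin{lemma}\label{lem:stretch}
Let $f\in\Escr(M)$, let $W$ be a neighborhood in $M$ of a point $p\in bM$, and let $O\subset\C^2$ be a connected open set containing $f(\overline W)$. Given $z\in O$ and $\epsilon,\lambda>0$, there is $F\in\Escr(M)$ with
\[
	|F-f|<\epsilon\ \text{on}\ M\setminus W,\quad F(W)\subset O,\quad |F(p)-z|<\epsilon,\quad d_F(p_0,p)>\lambda.
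\]
\end{lemma}

\begin{proof}
We may assume that $f$ is holomorphic near $M$. Attach to $M$ at $p$ a transverse arc $\gamma\subset R$ with free endpoint $b$. By general position, $f$ extends to a smooth embedding of $M\cup\gamma$ such that $f(\gamma)\subset O$ is longer than $\lambda$ and $|f(b)-z|<\epsilon$. Approximate it by a holomorphic embedding $g$ of a neighborhood of $M\cup\gamma$.

By \cite[Theorem 2.3]{FW2009} there is a $\Cscr^1$ embedding $\tau\colon M\to R$, holomorphic on $\mathring M$, which sends $p$ to $b$, maps a small neighborhood of $p$ into a prescribed neighborhood of $\gamma$, and is as close as desired to the identity elsewhere. Put $F=g\circ\tau$. The first three conditions hold if the approximations are close. The fourth follows from Lemma \ref{lem:stable} with $Z=f(M\cup\gamma)$, since a path in $Z$ from $f(p_0)$ to $f(b)$ must run through all of $f(\gamma)$.
\end{proof}

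\section{Moving a boundary arc out of a polynomially convex set}\label{sec:push}

This section contains the main deformation lemma. For the standard facts on polynomial hulls which we use, see Stout \cite{Stout2007}.

\begin{definition}
Let $N$ be a compact domain and $\alpha\subset bN$ a compact arc. A compact domain $N'$ is an {\em enlargement of $N$ along $\alpha$} if there is a closed topological disc $S\subset R$ such that $S\cap N=\alpha$, $N\subset N'\subset N\cup S$, and $bN'$ is obtained from $bN$ by replacing $\alpha$ with an arc $\alpha'\subset S$ having the same endpoints. We call $V=N'\cap S$ the {\em added part}.
\end{definition}

\begin{lemma}\label{lem:push}
Let $L\subset A$ be compact polynomially convex sets in $\C^2$. Assume that $g\in\Escr(N)$ maps a compact arc $\alpha\subset bN$ into $\C^2\setminus L$ and maps its endpoints into $\C^2\setminus A$. Let $O$ be an open set containing the polynomial hull of $A\cup g(\alpha)$. For every $\delta>0$ there are an enlargement $N'$ of $N$ along $\alpha$ and a map $G\in\Escr(N')$, holomorphic near $N'$, such that
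\begin{itemize}
\item[\rm (a)] the added part $V$ lies in the $\delta$-neighborhood of $\alpha$,
\item[\rm (b)] $\|G-g\|_{\Cscr^1(N)}<\delta$,
\item[\rm (c)] $G(V)\subset O\setminus L$, and
\item[\rm (d)] $G(\alpha')\cap A=\varnothing$.
\end{itemize}
\end{lemma}

\begin{remark}
In \cite[Lemma 1.1]{AF2024} the whole boundary is assumed to avoid $L$ and is pushed away. Here the rest of the boundary may meet $L$, and it hardly moves. The combination of an automorphism with a correcting shear in Steps 2 and 3 below is due to Wold \cite[Lemma 1]{Wold2006}.
\end{remark}

We need a fact about hulls. A {\em hole} of a compact set in an open Riemann surface is a relatively compact component of its complement.

\begin{lemma}\label{lem:hull}
Let $h\colon R_0\to Y$ be the normalization of an irreducible algebraic curve $Y\subset\C^2$, and let $L\subset\C^2$ be compact and polynomially convex. If $E\subset R_0$ is a compact set without holes which contains $h^{-1}(L)$, then $Z=L\cup h(E)$ is polynomially convex.
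\end{lemma}

\begin{proof}
Write $Y=\{q=0\}$. For $z\notin L\cup Y$, choose a polynomial $P$ with $P(z)=1$ and $|P|<1$ on $L$. The polynomials $qP^n$ show that $z\notin\widehat Z$. Hence $\widehat Z\subset L\cup Y$.

Let $\Sigma\subset R_0$ be the finite set lying over the singular points of $Y$. Suppose that the compact set $E'=h^{-1}(\widehat Z)$ meets a component of $R_0\setminus(E\cup\Sigma)$. This component is not relatively compact, so it contains a boundary point of $E'$. In a local coordinate $\zeta$ near that point, there is a closed round disc, with center $c$ say, which meets $E'$ in a single point $x$ of its boundary. The function $1/(\zeta-c)$ extends holomorphically to a neighborhood of $h(x)$ in $\C^2$, and its modulus on $\widehat Z$ has a strict local maximum at $h(x)\in\widehat Z\setminus Z$. This contradicts Rossi's local maximum principle.

Therefore $\widehat Z\setminus Z\subset h(\Sigma)$. Any point of this finite set would be isolated in $\widehat Z$, which the same principle excludes.
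\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:push}]
We may assume that $g$ is holomorphic near $N$.

\smallskip
\noindent{\em Step 1: Stretching the ends of $\alpha$ to infinity.}
Attach to $N$ at the endpoints of $\alpha$ two short disjoint transverse arcs $\gamma_1,\gamma_2$, with free endpoints $b_1,b_2$. Set $X=N\cup\gamma_1\cup\gamma_2$. Choose a meromorphic function $u$ on $R$ whose only poles on $X$ are simple poles at $b_1,b_2$, with principal parts such that $u(\gamma_1)$ and $u(\gamma_2)$ go to infinity in different directions.

The set $\C^2\setminus A$ is connected. By general position, $g$ therefore extends to a smooth embedding $X\to\CP^1\times\C$ which maps $\gamma_i\setminus\{b_i\}$ into $\C^2\setminus A$ and equals $(u,c_i)$ near $b_i$, for constants $c_1\ne c_2$. Applying Mergelyan's theorem to $g-(u,0)$, we obtain a pair $h=(h_1,h_2)$ of meromorphic functions on $R$ which approximates $g$ in $\Cscr^1(X)$ as a map to $\CP^1\times\C$. Then $h$ embeds a neighborhood of $X$, the arcs $h(\gamma_i)$ miss $A$, and $h(\alpha)$ misses $L$.

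After a small perturbation, $h_2$ separates the points of an unramified fibre of $h_1$. If $R_0$ denotes the complement of the poles of $h$, then $h\colon R_0\to\C^2$ is the normalization of an algebraic curve. Let $\Sigma$ be the finite set over its singular points.

Put $J=\gamma_1\cup\alpha\cup\gamma_2$. Choose a smooth arc $\Gamma$ from $b_1$ to $b_2$ which runs close to $J$ on the side away from $N$, avoids $\Sigma$, and meets $X$ only at the points $b_i$, where it makes a small nonzero angle with $\gamma_i$. Then $J\cup\Gamma$ bounds a closed disc $S$ with $S\cap N=\alpha$. Write $S^*=S\setminus\{b_1,b_2\}$. If the arcs $\gamma_i$ are short and $S$ is thin, then $S$ lies in the $\delta$-neighborhood of $\alpha$, the map $h$ embeds a neighborhood of $N\cup S^*$ in $\C^2$, and $h(S^*)$ is a closed set disjoint from $L$.

Fix $\rho$ so large that $|z_1|<\rho$ on $A\cup h(N)$ and the following holds. The sets
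\[
	J_0=J\cap\{|h_1|\le\rho\},\qquad \Gamma_0=\Gamma\cap\{|h_1|\le\rho\}
\]
are arcs, and $h_1$ maps the four remaining pieces of $bS\setminus\{b_1,b_2\}$ injectively onto disjoint curves $\ell_1,\ldots,\ell_4$, along which $|z_1|$ increases from $\rho$ to $\infty$. This is possible because the four asymptotic directions are distinct.

\smallskip
\noindent{\em Step 2: Moving $\Gamma_0$.}
Let $E$ be the union of $N\cup J_0\cup h^{-1}(L)$ with its holes in $R_0$. The open arc $\Gamma\setminus\{b_1,b_2\}$ misses $N\cup J_0\cup h^{-1}(L)$ and is not relatively compact in $R_0$, so it misses $E$. Choose a closed disc $\Delta\subset R_0\setminus(E\cup\Sigma)$ with real analytic boundary containing $\Gamma_0$. The set $Z=L\cup h(E)$ is disjoint from $h(\Delta)$. By Lemma \ref{lem:hull}, $Z$ is polynomially convex, and so is $Z\cup h(\Delta')$ for every closed disc $\Delta'\subset\Delta$.

Recall the Anders\'en--Lempert theorem in the form due to Forstneri\v c and Rosay \cite[Theorem 2.1]{FR1993}. Suppose that a smooth isotopy of injective holomorphic maps, defined near a compact set in $\C^2$ and starting at the identity, carries this set through polynomially convex sets. Then its final map is a uniform limit of automorphisms of $\C^2$ on a neighborhood of the set.

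We use an isotopy which is the identity near $Z$. Near $h(\Delta)$ we take holomorphic coordinates in which this disc is $\overline\D\times\{0\}$, and shrink it by dilations. We then translate the resulting small disc along a path in the connected set $\C^2\setminus Z$ until it is disjoint from $A$. Its union with $Z$ remains polynomially convex during the translation. Indeed, the small disc is polynomially convex, and so is the union of $Z$ with any sufficiently small closed ball centered on the path.

We obtain an automorphism $\Phi$, as close to the identity near $Z$ as we wish, such that $\Phi(h(\Gamma_0))\cap A=\varnothing$. If it is close enough, then
\begin{itemize}
\item[(i)] $A'=\Phi^{-1}(A)$ misses $h(\Gamma_0)$ and $h(\gamma_i\cap J_0)$ for $i=1,2$, and
\item[(ii)] $\Phi^{-1}(L)$ lies in $\{|z_1|<\rho\}$ and misses $h(S^*)$.
\end{itemize}

\smallskip
\noindent{\em Step 3: Correcting the four ends.}
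Choose $\rho'>\rho$ such that $|z_1|,|z_2|<\rho'$ on $A'$. The four ends of $h(bS)$ are graphs $z_2=w_k(z_1)$ over the curves $\ell_k$, and their initial points lie outside $A'$ by (i).

Since $A'$ is polynomially convex, its complement in every vertical complex line is connected. Each initial point can thus be joined to $\{|z_2|>\rho'\}$ by a path in its vertical line which avoids $A'$. Let $z_2$ follow this path while $z_1$ runs through a very short initial piece of $\ell_k$, and keep $z_2$ constant afterwards. This defines a continuous function $e$ on the compact set
\[
	\rho\overline\D\cup\bigcup_{k=1}^4(\ell_k\cap\rho'\overline\D)
\]
which vanishes on $\rho\overline\D$ and satisfies $(z_1,w_k(z_1)+e(z_1))\notin A'$ on each $\ell_k\cap\rho'\overline\D$. This set has connected complement, so $e$ is a uniform limit of polynomials $P$. Put
\[
	\Psi(z_1,z_2)=(z_1,z_2+P(z_1)),\qquad G=\Phi\circ\Psi\circ h.
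\]
The map $G$ embeds a neighborhood of $N\cup S^*$ and tends to infinity at $b_1$ and $b_2$. The shear $\Psi$ preserves $z_1$ and is close to the identity on $\{|z_1|\le\rho\}$. If the approximations are close enough, then (i), (ii) and the choice of $e$ give
\begin{equation}\label{eq:G}
	G(S^*)\cap L=\varnothing,\qquad
	G\bigl((\gamma_1\cup\gamma_2\cup\Gamma)\setminus\{b_1,b_2\}\bigr)\cap A=\varnothing.
\end{equation}
Moreover, (b) holds, and the hull of $A\cup G(\alpha)$ lies in $O$ by upper semicontinuity of hulls.

\smallskip
\noindent{\em Step 4: Cutting the strip.}
By \eqref{eq:G}, the set $S^*\cap G^{-1}(A)$ is compact and disjoint from $\gamma_1\cup\gamma_2\cup\Gamma$. Take a smoothly bounded compact neighborhood $B$ of it which is disjoint from these three arcs and has boundary transverse to $\alpha$. If $B$ is small, then the hull of $G((B\cap S)\cup\alpha)$ lies in $O$.

Take the component of $N\cup(B\cap S)$ containing $N$, and add those components of its complement in $S$ which do not meet $bS\setminus\alpha$. Their boundaries lie in $(B\cap S)\cup\alpha$, so $G$ maps them into $O$ by the maximum principle. Finally, round off the corners outwards.

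The result is a compact domain $N'$ whose boundary has no closed component in $S$, so it is an enlargement of $N$ along $\alpha$. By construction $G(V)\subset O$, and $\alpha'$ avoids $G^{-1}(A)$. Together with \eqref{eq:G} and $V\subset S^*$, this gives (a), (c) and (d).
\end{proof}

\section{Restoring the conformal structure}\label{sec:conformal}

We fix disjoint neighborhoods in $R$ of the boundary curves of $M$, called {\em collars}. Each carries a holomorphic coordinate $\zeta$ onto an annulus $\{c<|\zeta|<1/c\}$, in which $M$ is given by $|\zeta|\le1$. A {\em partition} of $bM$ is a finite family of nonoverlapping compact arcs $I_j$ covering $bM$, with at least three on each boundary curve. Their endpoints are the {\em vertices}.

\begin{definition}
Let $\{I_j\}$ be a partition of $bM$. A {\em $\delta$-extension} of $M$ is a compact domain $M'\supset M$ in the $\delta$-neighborhood of $M$, with exactly one boundary curve in each collar, together with a partition $\{I'_j\}$ of $bM'$ such that each $I'_j$ lies in the $\delta$-neighborhood of $I_j$.
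\end{definition}

No bound on the geometry of $bM'$ is assumed. The next lemma says that $M'$ becomes biholomorphic to $M$ after a small change of its boundary near one point.

\begin{lemma}\label{lem:conformal}
Let $\{I_j\}$ be a partition of $bM$, let $K\subset\mathring M$ be compact, and let $U_0\Subset U$ be open neighborhoods of a point $p\in bM$ in its collar. For every $\eta>0$ there is $\delta>0$ with the following property. If $M'$ is a $\delta$-extension of $M$ with $M'\cap U=M\cap U$, then there is a $\Cscr^1$ embedding $\phi\colon M\to M'\cup U$, holomorphic on $\mathring M$, such that
\begin{itemize}
\item[\rm (a)] $\dist(\phi(x),x)<\eta$ for $x\in K\cup(M\cap U_0)$, and $\phi(M\cap U_0)\subset U$;
\item[\rm (b)] for every $x\in bM\setminus U_0$ there is $j$ with $\phi(x)\in I'_j$ and $\dist(x,I_j)<\eta$.
\end{itemize}
\end{lemma}

The first half of the proof combines Riemann maps with reflection, as in \cite[Sect.\ 4]{Forstneric2019}. The second half is an equivariant one-dimensional version of Hamilton's stability theorem \cite{Hamilton1977}.

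\begin{proof}
It suffices to consider a sequence of such extensions $(M_n,\{I_{j,n}\})$ with $\delta_n\to0$ and to construct $\phi=\phi_n$ for all large $n$.

\smallskip
\noindent{\em Step 1: An almost conformal map.}
In a collar coordinate, $bM_n$ bounds a smooth Jordan domain $\Omega_n$ with $\D\subset\Omega_n\subset r_n\D$, where $r_n\to1$. Let $\psi_n\colon\D\to\Omega_n$ be the Riemann map with $\psi_n(0)=0$ and $\psi_n'(0)>0$. It extends to a diffeomorphism of the closures. The Schwarz lemma gives $\psi_n'(0)\ge1$, and hence
\begin{equation}\label{eq:L2}
	\frac1{2\pi}\int_0^{2\pi}|\psi_n(e^{it})-e^{it}|^2\,dt\le r_n^2-2\psi_n'(0)+1\le r_n^2-1\longrightarrow0.
\end{equation}
Thus $\psi_n\to\Id$ locally uniformly in $\D$ and in measure on $b\D$.

In the collar containing $p$, the maps $\psi_n^{-1}|_\D$ extend by reflection across $b\D\cap U$. The extensions are locally bounded because $|\psi_n^{-1}(\zeta)|\ge|\zeta|/r_n$ on $\D$, so they converge to the identity by Vitali's theorem. Consequently, $\psi_n$ extends holomorphically to a fixed neighborhood of $b\D\cap\overline U_0$, converges to the identity there, and preserves the two sides of the circle.

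Let $M^+$ be a compact domain obtained by adding to $M$ a small bump around $p$, with closure in this neighborhood and in $U_0$. In each collar, patch $\psi_n$ with the identity by a fixed cut-off function on an annulus inside $\mathring M$. For large $n$ this gives a smooth embedding $h_n\colon M^+\to R$ with $h_n(M)=M_n$; the bump is mapped into $U\setminus M=U\setminus M_n$. The Beltrami coefficients $\mu_n$ of $h_n$ are supported in a fixed compact subset of $\mathring M$ and tend to zero with all derivatives.

We claim that for large $n$,
\begin{equation}\label{eq:arcs}
	h_n^{-1}(I_{j,n})\ \text{lies in the $\eta/2$-neighborhood of $I_j$ for every $j$.}
\end{equation}
By \eqref{eq:L2}, the part of the arc $h_n^{-1}(I_{j,n})\subset bM$ outside any fixed neighborhood of $I_j$ has measure tending to zero. These arcs cover $bM$, so the $j$-th one meets $I_j$ for large $n$. If it also had a point at distance at least $\eta/2$ from $I_j$, it would contain a subarc of length at least $\eta/4$ outside the $\eta/4$-neighborhood of $I_j$. This proves \eqref{eq:arcs}.

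\smallskip
\noindent{\em Step 2: The correction.}
Let $R^+$ be the double of $M^+$, with antiholomorphic involution $\sigma$ fixing $bM^+$. Extend $\mu_n$ to $R^+$ by symmetry. Pick $q\in bM^+\setminus M$. Let $X$ be the complement in $R^+$ of a small $\sigma$-invariant open disc around $q$, so that $M\subset\mathring X$.

The tangent bundle of the open Riemann surface $R^+\setminus\{q\}$ is holomorphically trivial, and so it has a holomorphic connection $\nabla$. By averaging we make $\nabla$ invariant under $\sigma$. The local coordinates $z$ with $\nabla\partial_z=0$ are related by affine maps. A small vector field $v$ on $X$ therefore defines a map $\kappa\colon X\to R^+$, given in these coordinates by $z\mapsto z+v(z)$. This map commutes with $\sigma$ if $v$ is invariant. It has Beltrami coefficient $\mu_n$ when
\begin{equation}\label{eq:Beltrami}
	\bar\partial v=\mu_n(1+\nabla v),
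\end{equation}
where $\nabla v$ is the globally defined function $\partial v/\partial z$.

The Cauchy--Green operator on $X$ provides a bounded right inverse $T$ of $\bar\partial$, from vector valued $(0,1)$-forms of class $\Cscr^{0,1/2}$ to vector fields of class $\Cscr^{1,1/2}$. After averaging, $T$ commutes with $\sigma$. For large $n$, the equation $\beta=\mu_n(1+\nabla T\beta)$ has a unique solution $\beta_n$ by the contraction principle. This solution is invariant by uniqueness, and it tends to zero. Then $v_n=T\beta_n$ solves \eqref{eq:Beltrami}.

The corresponding maps $\kappa_n$ commute with $\sigma$ and converge to the inclusion in $\Cscr^1(X)$. For large $n$ they are embeddings whose images contain $M$. Equivariance and injectivity show that $\kappa_n(x)\in bM^+$ if and only if $x\in bM^+$. Hence $k_n=\kappa_n^{-1}|_M$, which is close to the identity, maps $M$ into $M^+$ and $M\cap bM^+$ into $bM^+$. Since the closure of the bump lies in $U_0$, we get
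\[
	k_n(M\setminus U_0)\subset M,\qquad k_n(bM\setminus U_0)\subset bM.
\]
Put $\phi_n=h_n\circ k_n$. This embedding is holomorphic on $\mathring M$ because $h_n$ and $\kappa_n$ have the same Beltrami coefficient. It converges to the identity uniformly on $K\cup(M\cap\overline U_0)$, which gives (a). It maps $M\setminus U_0$ into $M_n$ and $bM\setminus U_0$ into $bM_n$, so (b) follows from \eqref{eq:arcs}.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

We use the labyrinth of tangent discs of Alarc\'on, Globevnik and L\'opez \cite{AGL2019}, and we include its short construction.

\begin{lemma}\label{lem:labyrinth}
Given $r,\lambda>0$, there are compact convex sets $T_1,\ldots,T_k$ in the shell $\{v\in\R^3:r\le|v|\le2r\}$ with the following properties. Each $T_i$ is strictly separated by a plane from the union of the preceding ones, and every path from $\{|v|<r\}$ to $\{|v|>2r\}$ which avoids them all is longer than $\lambda$.
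\end{lemma}

\begin{proof}
By scaling we may take $r=1$. For small $\theta>0$, let $P$ be a maximal $\theta$-separated subset of the unit sphere. Split $P$ into classes $P_0,\ldots,P_{m-1}$, with $m$ independent of $\theta$, so that distinct points of the same class are more than $10\theta$ apart. Put $r_i=(1+10\theta^2)^i$, and let $n$ be the largest integer with $r_{mn}\le2$. For $0\le i<mn$ and $p\in P_{i\bmod m}$, set
\[
	T_{i,p}=\{r_i(p+u): u\perp p,\ |u|\le4\theta\}\subset\{r_i\le|v|<r_{i+1}\}.
\]
If $q\ne p$ belongs to the class of $p$, then
\[
	\langle p+u,q\rangle\le1-\tfrac12|p-q|^2+4\theta|p-q|<1.
\]
So $T_{i,q}$ lies in the plane $\langle v,q\rangle=r_i$, and all other discs with first index at most $i$ lie strictly on one side of it. Ordering the discs by increasing $i$ gives the separation property.

Consider a path of length less than $\theta$ from $\{|v|=r_{ml}\}$ to $\{|v|=r_{m(l+1)}\}$, where $0\le l<n$. Choose $p\in P$ within $\theta$ of the direction of its initial point, and $i\in[ml,m(l+1))$ with $p\in P_{i\bmod m}$. The path stays in the cone spanned by $T_{i,p}$. It starts where $\langle v,p\rangle\le r_i$ and ends where $\langle v,p\rangle>r_i$, so it meets $T_{i,p}$. A path which crosses the shell and avoids the discs therefore has length at least $n\theta$. Since $n$ is of order $\theta^{-2}$, this exceeds $\lambda$ for small $\theta$.
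\end{proof}

Next we show that a boundary arc with distant endpoints can be made distant as a whole.

\begin{lemma}\label{lem:far}
Let $g\in\Escr(N)$ be holomorphic near $N$, and let $\alpha\subset bN$ be a compact real analytic arc. Let $K,C\subset N$ be compact sets such that $C$ contains the endpoints of $\alpha$ and $d_g(K,C)>\lambda$. For every $\delta>0$ there are an enlargement $N'$ of $N$ along $\alpha$ and $G\in\Escr(N')$, holomorphic near $N'$, such that
\begin{itemize}
\item[\rm (a)] $V$ and $G(V)$ lie in the $\delta$-neighborhoods of $\alpha$ and $g(\alpha)$, respectively,
\item[\rm (b)] $|G-g|<\delta$ on $N$, and
\item[\rm (c)] $d_G(K,C\cup\alpha')>\lambda$, the distance being taken in $N'$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\eta$ be given by Lemma \ref{lem:stable} for the sets $g(K),g(C)\subset g(N)$. We may assume that $\delta<\eta$.

Choose a holomorphic coordinate $t$ near $\alpha$ in which $\alpha=[-1,1]$, and a vector $\nu\in\C^2$ which is not a complex multiple of $g'(t)$ for any $t\in\alpha$. The map $\Theta(t,w)=g(t)+w\nu$ is biholomorphic near $\alpha\times\{0\}$. We write $(t,w)$ as $(s,v)\in\R\times\R^3$, where $s=\Re t$ and $v=(\Im t,w)$. Choose $a<1$ close to $1$ and $r>0$ small, and put
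\[
	Q=\{|s|\le1+r,\ |v|\le3r\}.
\]
We can arrange that $\Theta(Q)$ lies in the $\delta$-neighborhood of $g(\alpha)$ and that
\begin{equation}\label{eq:ends}
	\Theta(Q\cap\{|s|\ge a\})\ \text{lies in the $\eta$-neighborhood of $g(C)$.}
\end{equation}

The smooth arc $g(\alpha)$ is polynomially convex, so it has a compact polynomially convex neighborhood near which $\Theta^{-1}$ is holomorphic. For small $r$ this neighborhood contains $\Theta(Q)$. By the Oka--Weil theorem, $\Theta$ then maps polynomially convex subsets of $Q$ to polynomially convex sets.

Let $c_0$ bound the norm of $d\Theta^{-1}$ on $\Theta(Q)$. Let $\mathcal T=T_1\cup\cdots\cup T_k$ be given by Lemma \ref{lem:labyrinth} for $r$ and $c_0\lambda$, and set
\[
	L=\Theta([-a,a]\times\mathcal T),\qquad A=\Theta(\{|s|\le a,\ |v|\le2r\}),\qquad O=\Theta(\mathring Q).
\]
By Kallin's lemma, the union of two polynomially convex sets which are strictly separated by a real hyperplane is polynomially convex. Hence $L\subset A$ are polynomially convex. The arc $g(\alpha)$ misses $L$, and its endpoints miss $A$. The hull of $A\cup g(\alpha)$ lies in $\Theta(\{|s|\le1,\ |v|\le2r\})\subset O$.

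Lemma \ref{lem:push} now gives $N'$ and $G$ satisfying (a) and (b). We take the approximation so close that $G(\alpha)\subset\Theta(Q\cap\{|v|<r\})$.

To verify (c), let $c$ be a path in $N'$ from $K$ to $C\cup\alpha'$. Its image $G\circ c$ stays in the $\eta$-neighborhood of $g(N)$ and starts within $\eta$ of $g(K)$. If it comes within $\eta$ of $g(C)$, it is longer than $\lambda$ by the choice of $\eta$.

Suppose that it does not. Then $c$ ends on $\alpha'$. The last point of $c$ in $N$ belongs to $\alpha$, and from there on $c$ stays in $V$. The image of this final part lies in $O\setminus L$, and $|s|<a$ along it by \eqref{eq:ends}. It starts where $|v|<r$ and ends outside $A$, hence where $|v|>2r$. Its $v$-coordinate thus crosses the shell while avoiding $\mathcal T$, and so has length greater than $c_0\lambda$. Again $G\circ c$ is longer than $\lambda$.
\end{proof}

The induction step for Theorem \ref{th:main} is the following.

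\begin{lemma}\label{lem:radius}
For every $\lambda>0$, each $f\in\Escr(M)$ is a uniform limit on $M$ of maps $F\in\Escr(M)$ with $d_F(p_0,bM)>\lambda$.
\end{lemma}

\begin{proof}
Fix $\epsilon>0$ and a partition $I_1,\ldots,I_m$ of $bM$ with $\diam f(I_j)<\epsilon$. Apply Lemma \ref{lem:stretch} at the vertices, one at a time, taking for $O$ a very small ball. Each change is uniformly small, so by Lemma \ref{lem:stable} it preserves what was gained before. We may thus assume that $d_f(p_0,p)>\lambda$ for every vertex $p$, and that $f$ is holomorphic near $M$.

Choose the following:
\begin{itemize}
\item a small closed disc $K$ around $p_0$;
\item compact arcs $\alpha_j$ in the interiors of the arcs $I_j$, with endpoints close to the vertices;
\item small discs $U_0\Subset U$ around one vertex;
\item a compact domain $N_0\supset M\cup\overline U$, obtained by adding to $M$ a small bump away from the arcs $\alpha_j$.
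\end{itemize}
By Lemma \ref{lem:stable}, these choices can be made so that $f\in\Escr(N_0)$ and, in $N_0$,
\[
	d_f(K,C)>\lambda,\qquad\text{where}\quad C=\overline U\cup\overline{bM\setminus\textstyle\bigcup_j\alpha_j}.
\]

Take $\eta>0$ so small that $K$ contains the $\eta$-neighborhood of $p_0$, and $|f(x)-f(y)|<\epsilon$ for $x,y\in N_0$ with $\dist(x,y)<\eta$. Let $\delta$ be given by Lemma \ref{lem:conformal}. Decrease it so that $m\delta<\epsilon$ and the $\delta$-neighborhoods of the arcs $\alpha_j$ are disjoint from each other, from $U$, and from the bump.

Apply Lemma \ref{lem:far} to $\alpha_1,\ldots,\alpha_m$ in turn, adding $\alpha'_j$ to $C$ after the $j$-th step. We obtain $N=N_0\cup V_1\cup\cdots\cup V_m$ and $G\in\Escr(N)$ such that $|G-f|<\epsilon$ on $N_0$, each $G(V_j)$ lies within $\epsilon$ of $f(\alpha_j)$, and
\begin{equation}\label{eq:allfar}
	d_G(K,C\cup\alpha'_1\cup\cdots\cup\alpha'_m)>\lambda.
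\end{equation}
The domain $M'=M\cup V_1\cup\cdots\cup V_m$, with the arcs $I'_j=(I_j\setminus\alpha_j)\cup\alpha'_j$, is a $\delta$-extension which agrees with $M$ in $U$. Let $\phi\colon M\to M'\cup U\subset N$ be given by Lemma \ref{lem:conformal}, and put $F=G\circ\phi\in\Escr(M)$.

Since $\phi(p_0)\in K$ and $\phi(bM)\subset bM'\cup U$, inequality \eqref{eq:allfar} gives $d_F(p_0,bM)>\lambda$. On $bM\cap U_0$ we have $|F-f|<2\epsilon$. For $x\in bM\setminus U_0$, condition (b) of Lemma \ref{lem:conformal} shows that $F(x)$ and $f(x)$ are both within $\epsilon$ of the same set $f(I_j)$, so $|F(x)-f(x)|<3\epsilon$. By the maximum principle, $|F-f|<3\epsilon$ on $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Exhaust $\mathring M$ by compact sets $K_k$, and put $f_0=f$ and $\epsilon_0=\epsilon/2$. Given $f_{k-1}$ and $\epsilon_{k-1}$, Lemma \ref{lem:radius} provides $f_k\in\Escr(M)$ with $|f_k-f_{k-1}|<\epsilon_{k-1}$ and $d_{f_k}(p_0,bM)>k$. Choose $0<\epsilon_k<\epsilon_{k-1}/2$ so small that every continuous map $F\colon M\to\C^2$, holomorphic on $\mathring M$ and within $2\epsilon_k$ of $f_k$, has these properties:
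\begin{itemize}
\item $F$ is an immersion on $K_k$,
\item $F(x)\ne F(y)$ whenever $\dist(x,y)\ge1/k$, and
\item $d_F(p_0,bM)>k$.
\end{itemize}
This is possible by the Cauchy estimates, compactness, and Lemma \ref{lem:stable}.

The uniform limit $F=\lim f_k$ has these properties for every $k$, and $|F-f|<\epsilon$. So $F$ is a homeomorphism onto its image, it is an immersion on $\mathring M$, and $d_F(p_0,bM)=\infty$. If a divergent path in $\mathring M$ had an image of finite length, that image would converge. The path itself would then converge to a point of $bM$, contradicting $d_F(p_0,bM)=\infty$. Hence $F|_{\mathring M}$ is complete.
\end{proof}

\section{Proof of Theorem \ref{th:ball}}\label{sec:ball}

For $z\in\overline\B$, set $\omega(z)=2\sqrt{1-|z|^2}$. This is the diameter of the cap cut off from $\overline\B$ by the real hyperplane through $z$ orthogonal to $z$. It bounds the displacement needed to bring a boundary point of the curve from $z$ to the sphere. Condition (d) below ensures that this displacement cannot make distant boundary points collide.

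\begin{lemma}\label{lem:sphere}
Let $f\in\Escr(M)$ with $f(M)\subset\overline\B$, let $K\subset\mathring M$ be compact, and let $\epsilon,\lambda>0$. There is $F\in\Escr(M)$ with $F(M)\subset\overline\B$ such that
\begin{itemize}
\item[\rm (a)] $|F-f|<\epsilon$ on $K$, and $d_F(p_0,bM)>\lambda$,
\item[\rm (b)] $|F-f|<\omega(f)+\epsilon$ on $bM$,
\item[\rm (c)] $\omega(F)<\epsilon$ on $bM$, and
\item[\rm (d)] $|F(x)-F(y)|>\omega(F(x))+\omega(F(y))$ for all $x,y\in bM$ with $\dist(x,y)\ge\epsilon$.
\end{itemize}
\end{lemma}

\begin{proof}
We shall put all of the boundary on the sphere, except for one short arc. That arc will be placed in a small cap which distant parts of the boundary avoid.

Shrink $f$ slightly and apply Lemma \ref{lem:radius}. Since $\omega$ is uniformly continuous, we may assume that $f(M)\subset\B$, $0\notin f(bM)$, and $d_f(p_0,bM)>\lambda$. Enlarge $K$ to a compact domain containing $p_0$ with $d_f(p_0,bK)>\lambda$. By Lemma \ref{lem:stable}, condition (a) then holds whenever $F$ is close enough to $f$ on $K$.

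\smallskip
\noindent{\em Step 1: Choosing the caps.}
By compactness, there are a partition $\{I_j\}$ of $bM$ into arcs of diameter less than $\epsilon/2$ and open real half-spaces $H_j\not\ni0$ such that
\begin{equation}\label{eq:caps}
	f(x)\in H_j\quad\text{and}\quad\diam(H_j\cap\overline\B)<\omega(f(x))+\epsilon
\end{equation}
for all $x$ in a neighborhood of $I_j$.

Select one of these arcs, $I$, with its half-space $H$, and an interior point $p$ of $I$. Pick a point $q\in H\cap b\B$ which lies on no hyperplane $bH_j$ and on no ray from $0$ through the image of a vertex. Choose a closed cap
\[
	Q=\{z\in\overline\B:\Re\langle z,q\rangle\ge1-t\}\subset H
\]
so small that it misses these hyperplanes, these rays, and $f(M)$. Then choose a much smaller cap $Q_0=\{z\in\overline\B:\Re\langle z,q\rangle>1-t_0\}$ such that
\begin{equation}\label{eq:Q0}
	\sup_{Q_0}\omega<\min\{\epsilon,\dist(Q_0,\overline\B\setminus Q)\}.
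\end{equation}

Apply Lemma \ref{lem:stretch} with $O=H\cap\B$. We get $g\in\Escr(M)$, close to $f$ outside a small neighborhood of $p$, such that $g(M)\subset\B$, $g(p)\in Q_0$, and $g(I_j)\subset H_j$ for all $j$. We may take $g$ holomorphic near $M$.

Split $I$ into three arcs $I_1,I_0,I_2$, where the middle one, $I_0$, contains $p$ in its interior and satisfies $g(I_0)\subset Q_0$. Put $H_0=H_1=H_2=H$, and number the remaining arcs $I_3,\ldots,I_m$. Define
\[
	L_0=\overline\B\setminus Q_0,\qquad L_1=L_2=\overline\B\setminus H,\qquad
	L_j=(\overline\B\setminus H_j)\cup Q\quad(j\ge3).
\]
Each $L_j$ is either convex or a union of two disjoint compact convex sets, so it is polynomially convex. If $g$ approximates $f$ closely enough, then $g(I_j)$ misses $L_j$, and so do the outward radial rays issuing from the two endpoints of $g(I_j)$.

Let $\Pi_j=\{|\zeta|\ge1,\ \zeta/|\zeta|\in I_j\}$ be the sector over $I_j$ in its collar. Choose small discs $U_0\Subset U$ around $p$ with $U\cap bM\subset I_0$. Let $M_0\supset M\cup\overline U$ be a compact domain obtained by adding to $M$ a small bump in $\Pi_0$, away from the sides of this sector. We arrange that $g\in\Escr(M_0)$ and that $g$ maps $\overline U$ and the closed bump into $Q_0\cap\B$.

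Fix $\eta\in(0,\epsilon/4)$ so that \eqref{eq:caps} holds on the $\eta$-neighborhood of each $I_j$ and $g$ varies very little over distances less than $\eta$. Let $\delta$ be given by Lemma \ref{lem:conformal}. Everything added to $M_0$ below will be so close to $M$ that its part in $\Pi_j$ is within $\delta$ of $I_j$.

\smallskip
\noindent{\em Step 2: Moving the boundary out of the ball.}
At each vertex attach to $M_0$ a short segment of the common side of the two adjacent sectors. Extend $g$ over these segments to a smooth embedding, so that the image of each segment closely follows the outward radial ray, crosses $b\B$ once and transversely, and ends outside $\overline\B$. Approximate this map by Mergelyan's theorem, keeping the name $g$.

Let $N_0$ be a compact domain formed by $M_0$ and thin strips around the segments. We choose it to meet each side of a sector exactly in the corresponding segment, with only the free endpoint on $bN_0$. If the strips are thin, then $g\in\Escr(N_0)$ and $g(N_0\cap\Pi_j)\cap L_j=\varnothing$ for all $j$.

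For $j\ge1$, shorten the arc $bN_0\cap\Pi_j$ slightly at both ends to get an arc $\alpha_j$, so that $|g|>1$ on the closures of the removed pieces. Apply Lemma \ref{lem:push} to $\alpha_1,\ldots,\alpha_m$ in turn, with $A=\overline\B$, $L=L_j$ and $O=\C^2$, keeping the $j$-th added part in $\Pi_j$ and away from its sides. With close enough approximations we obtain a compact domain $N\supset N_0$ and $G\in\Escr(N)$, close to $g$ on $N_0$, such that
\begin{itemize}
\item[(i)] $G(M_0)\subset\B$ and $G(\overline U)\subset Q_0$,
\item[(ii)] $G(N\cap\Pi_j)\cap L_j=\varnothing$ for $j\ge0$,
\item[(iii)] $|G|>1$ on $bN\cap\Pi_j$ for $j\ge1$, and
\item[(iv)] on each attached segment, $|G|$ takes the value $1$ exactly once, with nonzero derivative.
\end{itemize}
These conditions are open. By Sard's theorem, after multiplying $G$ by a constant close to $1$, we may also assume that $1$ is a regular value of $|G|$ on $N$ and on $bN$.

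\smallskip
\noindent{\em Step 3: Cutting along the sphere.}
Remove the bump $M_0\setminus M$ from $N$. In what remains, let $M'$ be the component of $\{|G|\le1\}$ containing $M$. By (i) and (iii), its corners lie in the interior of $\Pi_0$, and we round them off inwards.

By the maximum principle $M'$ has no holes in the collars, so it has one boundary curve in each of them. By (iv), this curve meets each side of a sector exactly once. Thus the sets $I'_j=bM'\cap\Pi_j$ are arcs, and $M'$ is a $\delta$-extension which agrees with $M$ in $U$. From (ii) and (iii) we get
\begin{equation}\label{eq:where}
	G(I'_0)\subset Q_0,\qquad G(I'_j)\subset b\B\setminus L_j\quad(j\ge1).
\end{equation}

Let $\phi\colon M\to M'\cup U$ be given by Lemma \ref{lem:conformal}, and put $F=G\circ\phi\in\Escr(M)$. Then $F(M)\subset\overline\B$, and $F$ is as close to $f$ on $K$ as we wish, which gives (a).

To each $x\in bM\setminus U_0$ assign an index $j$ as in Lemma \ref{lem:conformal}(b), and to each $x\in bM\cap U_0$ assign $j=0$. Then $\dist(x,I_j)<\eta$, and $F(x)\in H_j\cap\overline\B$ by \eqref{eq:where} and (i). Hence (b) follows from \eqref{eq:caps}. Since $F(bM)\subset b\B\cup Q_0$, condition (c) follows from \eqref{eq:Q0}.

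It remains to check (d). If $F(x)$ and $F(y)$ both lie on $b\B$, it holds because $F$ is injective. Suppose that $F(x)\notin b\B$. Then $x$ has index $0$ and $F(x)\in Q_0$. Since $\dist(x,y)\ge\epsilon>\diam\, I+2\eta$, the index of $y$ is at least $3$. So $F(y)\in b\B\setminus Q$ by \eqref{eq:where}, and (d) follows from \eqref{eq:Q0}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ball}]
Put $f_0=f$, $K_0=K\cup\{p_0\}$ and $\epsilon_1=\epsilon/5$. Given $f_{k-1}$, $K_{k-1}$ and $\epsilon_k$, let $f_k$ be provided by Lemma \ref{lem:sphere} for these data and $\lambda=k$.

Choose a compact domain $K_k\subset\mathring M$ with $d_{f_k}(p_0,bK_k)>k$, whose interior contains $K_{k-1}$ and all points at distance at least $1/k$ from $bM$. Then choose $0<\epsilon_{k+1}<\epsilon_k/2$ so small that the following hold.
\begin{itemize}
\item[(1$_k$)] Every holomorphic map $F\colon\mathring M\to\C^2$ with $|F-f_k|\le2\epsilon_{k+1}$ on $K_k$ is an embedding on $K_{k-1}$ and satisfies $d_F(p_0,bK_k)>k$.
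\item[(2$_k$)] For all $x,y\in bM$ with $\dist(x,y)\ge\epsilon_k$,
\[
	|f_k(x)-f_k(y)|>\omega(f_k(x))+\omega(f_k(y))+8\epsilon_{k+1}.
\]
\end{itemize}
The second condition can be met by Lemma \ref{lem:sphere}(d) and compactness.

By parts (b) and (c) of that lemma, $|f_{k+1}-f_k|<\epsilon_k+\epsilon_{k+1}$ on $bM$ for $k\ge1$. The maximum principle shows that $f_k$ converges uniformly on $M$ to a continuous map $F$ which is holomorphic on $\mathring M$. For every $k\ge0$ we have
\begin{equation}\label{eq:tail}
	|F-f_k|\le2\epsilon_{k+1}\ \ \text{on}\ K_k,\qquad
	|F-f_k|\le\omega(f_k)+4\epsilon_{k+1}\ \ \text{on}\ bM.
\end{equation}
The case $k=0$ gives the estimates in the theorem.

By \eqref{eq:tail} and (1$_k$), the restriction $F|_{\mathring M}$ is a complete injective immersion. By \eqref{eq:tail} and (2$_k$), $F$ is injective on $bM$. Finally, $|F|=1$ on $bM$ by Lemma \ref{lem:sphere}(c), and $|F|<1$ on $\mathring M$ by the maximum principle. Hence $F$ is injective on $M$, and $F\colon\mathring M\to\B$ is proper.
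\end{proof}

\end{document}
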